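# Global Solvability for Stratified Compressible Hookean Viscoelastic Fluids: the Optimal Size of the Data and Unequal Elasticity Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang–Zhao constructed global solutions for two layers of 3D compressible Hookean viscoelastic fluids with a free interface, for initial velocities up to order $\kappa^{1/16}$. They assumed that the two elasticity coefficients equal a common value $\kappa$ and that the initial density satisfies an asymptotic stability condition. We raise the admissible size to $c\sqrt\kappa$ and show that this order is optimal. The same range holds if the two coefficients differ by $O(\kappa^{3/4})$. For an arbitrary fixed ratio of the coefficients we reach the size $c\kappa^{1/6}$, by means of a bilinear estimate for waves on the interface. We also remove the condition on the density, keeping the size $c\sqrt\kappa$ when the coefficients differ by $O(\sqrt\kappa)$.

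**Keywords:** Compressible viscoelastic fluids; Stratified fluids; Large initial velocity; Null forms; Exponential time-decay.

## 1. Introduction

A compressible Hookean viscoelastic fluid with density $\varrho$, velocity $v$ and deformation tensor $U$ obeys
$$
\begin{cases}
\varrho_t+\operatorname{div}(\varrho v)=0,\\
\varrho(v_t+v\cdot\nabla v)+\nabla P(\varrho)=\operatorname{div}\big(\mathcal V(\nabla v)+\kappa(UU^\top/\det U-\mathbb I)\big),\\
U_t+v\cdot\nabla U=\nabla v\,U.
\end{cases}\tag{1.1}
$$
Here $\kappa$ is the elasticity coefficient and $\mathcal V(X)=\mu(X+X^\top-\frac23\operatorname{tr}X\,\mathbb I)+\varsigma\operatorname{tr}X\,\mathbb I$, with $\mu>0$ and $\varsigma\ge0$. Global solutions near the rest state were obtained by Qian–Zhang [11] and Hu–Wang [6]. Xu–Zhang–Zhang [14] treated an incompressible fluid with a free boundary.

Strong elasticity permits large velocities. Jiang–Jiang [7] proved this on the torus, and Fu–Huang–Jiang [5] in the whole space, both for velocities up to order $\kappa^{1/4}$. A different class of large data, namely oscillating velocities for the incompressible system in $\mathbb R^n$, was recently found in [13].

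Less is known in the presence of a free boundary. As reported in [9], Jiang–Jiang [8] obtained large solutions in the 2D incompressible case. The work closest to ours is that of Jiang–Zhao [9], on two compressible fluids in a 3D slab. Their Theorem 2.1 allows velocities up to order $\kappa^{1/16}$ under two restrictions:

1. the elasticity coefficients $\kappa_+$ and $\kappa_-$ of the two fluids are equal;
2. the initial density times the initial Jacobian equals the equilibrium density.

They explain that for $\kappa_+\neq\kappa_-$ a quadratic term with a large coefficient appears, which their energy method cannot control.

In this paper we determine the optimal order of the velocity in the setting of [9], and we remove both restrictions. The quadratic term turns out to be a null form supported on the interface, and it is controlled by dispersion. We also state what remains open when $\kappa_+/\kappa_-\ne1$ is fixed.

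## 2. Main results

### 2.1. The model in Lagrangian coordinates

Let $h_-<0<h_+$ and $\mathbb S=\mathbb R^2\times(h_-,h_+)$. Put $\Omega_\pm=\mathbb S\cap\{\pm y_3>0\}$, $\Omega=\Omega_+\cup\Omega_-$ and $\Sigma=\{y_3=0\}$. The parameters $\mu,\varsigma$ and the equilibrium density $\bar\rho>0$ are constant in each layer. The pressure laws $P=P_\pm\in C^4(0,\infty)$ are strictly increasing, with $P_+(\bar\rho_+)=P_-(\bar\rho_-)=:\bar P$. From now on,
$$
\kappa:=\kappa_++\kappa_-,\qquad \gamma:=\frac{\kappa_+-\kappa_-}{\kappa},\qquad k:=\frac{\kappa_\pm}{\kappa}\ \text{ in }\Omega_\pm,\qquad \varepsilon:=\kappa^{-1/2}.
$$
We assume $\kappa\ge1$ and $k\ge\vartheta$, where $\vartheta\in(0,1/2]$ is arbitrary but fixed. Thus $|\gamma|\le1-2\vartheta$.

As in [9], the deformation tensor is the gradient $F=\mathbb I+\nabla\eta$ of the flow map $\zeta=y+\eta$. Let $J=\det F$. The function $\rho:=\varrho J=\varrho^0J^0$ does not depend on time, and the second restriction above reads $\rho=\bar\rho$. With $V:=H_0^1(\mathbb S)$, the stratified problem is
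$$
\eta_t=u,\qquad \rho u_t=\operatorname{div}\mathbb T\ \text{ in }\mathcal D'(\mathbb S),\qquad \eta(t),u(t)\in V,\qquad(\eta,u)|_{t=0}=(\eta^0,u^0),\tag{2.1}
$$
where
$$
\mathbb T=\kappa k(F-\operatorname{cof}F)+\big(\mathcal V(\nabla u\,F^{-1})-(P(\rho/J)-\bar P)\mathbb I\big)\operatorname{cof}F .
$$
The constant $\bar P$ may be subtracted because of the Piola identity $\operatorname{div}\operatorname{cof}F=0$. This formulation contains the no-slip condition, the continuity of $\eta$ and $u$ across $\Sigma$, and the condition that $\mathbb T\mathbf e^3$ has no jump on $\Sigma$.

### 2.2. Notations

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $h_\pm,\mu,\varsigma,\bar\rho,P,\vartheta$. In particular $C$ is independent of $\kappa$ and $\gamma$. Let $\langle r\rangle=(1+r^2)^{1/2}$, let $D_{\rm h}$ be the horizontal derivative, and set
$$
\|f\|_m=\|\langle D_{\rm h}\rangle^mf\|_{L^2(\Omega)},\qquad |g|_m=\|g\|_{H^m(\Sigma)},\qquad\|\mathcal F\|_{m,*}=\|\langle D_{\rm h}\rangle^m\mathcal F\|_{V'} .
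$$
Thus $\|\cdot\|_m$ counts horizontal derivatives only. Inside norms, $\partial_3$ is taken in each layer separately, and $\operatorname{div}_\Omega$ is the layerwise divergence. As in [9], $H^{1,2}=\{f: f,\nabla_{\rm h}f\in H^2(\Omega)\}$. The energy and dissipation norms are
$$
\begin{aligned}
\mathcal E_0&=\|(\nabla\eta,\varepsilon u)\|_2,&\mathcal E_1&=\mathcal E_0+\|(\partial_3^2\eta,\varepsilon\nabla u,\varepsilon^2u_t)\|_1,\\
\mathcal D_0&=\|(\nabla\eta,\varepsilon\nabla u)\|_2,&\mathcal D_1&=\mathcal D_0+\|(\partial_3^2\eta,\varepsilon\partial_3^2u,\varepsilon^2\nabla u_t)\|_1 .
\end{aligned}
$$
A solution on $[0,T]$ is called *strong* if the functions in $\mathcal E_1$ are continuous in time in the indicated norms, $\mathcal D_1\in L^2(0,T)$, and $\inf J>0$. For a small constant $c_0>0$, fixed in the proofs, put
$$
X_j=\sup_{0\le t\le T}e^{c_0t}\mathcal E_j(t)+\|e^{c_0t}\mathcal D_j\|_{L^2(0,T)},\qquad j=0,1.
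$$

### 2.3. Global solvability with large data

**Theorem 2.1.** *Let $\rho=\bar\rho$. Let $\eta^0,u^0\in V\cap H^{1,2}$ be such that $\inf J^0>0$ and $\mathbb T|_{t=0}\mathbf e^3$ has no jump on $\Sigma$. Put $e_j=\mathcal E_j(0)$, with $u_t(0)$ given by (2.1), and*
$$Z=e_0\big(1+\gamma^4\kappa^{1/2}e_0\big)^{1/2}.$$
*There is $c_*>0$, independent of $\kappa$ and $\gamma$, such that if*
$$
Z\,\big(e_1+|\gamma|\kappa^{1/4}\big)\le c_*,\tag{2.2}
$$
*then (2.1) has a unique global strong solution. It satisfies $\|\nabla\eta\|_{L^\infty}\le1/10$ and, with $T=\infty$,*
$$
X_0\lesssim Z,\qquad X_1\lesssim e_1+\gamma^4\kappa^{1/2}e_0^2 .\tag{2.3}
$$

In particular, $\zeta(\cdot,t)$ is a bi-Lipschitz map of $\mathbb S$ onto itself, $1/2\le J\le3/2$, and the interface remains a graph. For $\gamma=0$, condition (2.2) is simply $e_0e_1\le c_*$.

**Corollary 2.1.** *Let $\eta^0=0$ and $M=\|u^0\|_{H^{1,2}}$. Then (2.2) holds if*
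$$
M\le c\,\min\Big\{\kappa^{1/2},\ \frac{\kappa^{1/4}}{|\gamma|},\ \frac{\kappa^{1/6}}{\gamma^2}\Big\}.\tag{2.4}
$$
*Thus $M\le c\sqrt\kappa$ suffices if $|\kappa_+-\kappa_-|\le\kappa^{3/4}$, and $M\le c\kappa^{1/6}$ suffices in all cases.*

Indeed, in this case $e_0\le e_1\lesssim\varepsilon M$ and $Z\lesssim\varepsilon(M+\gamma^2M^{3/2})$.

**Remark 2.1.** For $\kappa\ge1$, the hypothesis of [9, Theorem 2.1] implies
$$
\|u^0\|_2+\sqrt\kappa\|\nabla\eta^0\|_2+\varepsilon\|\nabla u^0\|_1+\|(\eta^0,\varepsilon^2u^0)\|_{H^{1,2}}\le c\kappa^{1/16}
$$
with $c$ small. By the equation and (A.1)–(A.3), this gives $e_0\lesssim c\kappa^{-7/16}$ and $e_1\lesssim c\kappa^{1/8}$. The left side of (2.2) is then $O(c\kappa^{-5/32})$ for every $\gamma$. So Theorem 2.1 covers all these data, and it covers compatible data of the same size for unequal coefficients. The third normal derivative of $\eta$, which is estimated in [9], is neither assumed nor estimated here.

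### 2.4. Optimality and general initial densities

The solutions in [9] and in Theorem 2.1 have an injective flow map with $1/2\le J\le3/2$. Beyond the order $\sqrt\kappa$ such solutions need not exist.

**Theorem 2.2.** *Let $\rho=\bar\rho$. There are $\gamma_0,C_1>0$ and $\phi\in C_c^\infty(\Omega_+)$ with the following property. If $|\gamma|\le\gamma_0$ and $M\ge C_1\sqrt\kappa$, then there is no strong solution on $[0,1/M]$ with data $(0,M\phi)$ for which $\zeta(\cdot,t)$ is injective and $1/2\le J\le3/2$ at all times.*

This shows that the exponent $1/2$ is optimal in that class of solutions. It is not a blow-up statement.

Next we drop the condition $\rho=\bar\rho$. Define $u^1$ and $u^2$ by $\rho u^1=\operatorname{div}\mathbb T$ and $\rho u^2=\operatorname{div}\partial_t\mathbb T$ in $\mathcal D'(\mathbb S)$, where the right sides are evaluated at $(\eta,u,u_t)=(\eta^0,u^0,u^1)$.

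**Theorem 2.3.** *Let $\rho-\bar\rho\in H^2(\Omega)$ be of arbitrary size, with $\inf\rho>0$. Assume $\eta^0,u^0,u^1\in V\cap H^3(\Omega)$ and $u^2\in L^2$, and put*
$$
e_*=\|(\eta^0,\varepsilon u^0,\varepsilon^2u^1)\|_{H^3(\Omega)}+\varepsilon^3\|u^2\|_0 .
$$
*There are $\kappa_0,c,c_0,C>0$, depending also on $\|\rho-\bar\rho\|_{H^2}$ and $\inf\rho$, such that if*
$$
\kappa\ge\kappa_0,\qquad(1+|\gamma|\sqrt\kappa)\,e_*\le c,
$$
*then (2.1) has a global solution with*
$$
\sup_{t\ge0}\|\eta\|_{H^3(\Omega)}+\varepsilon\|e^{c_0t}u\|_{L^2(0,\infty;H^3(\Omega))}\le C(e_*+\kappa^{-1}).
$$
*It is unique in the ball specified in Section 7, and it converges exponentially in $H^3(\Omega)$ to a steady state.*

For example, take $\eta^0=0$, $\rho-\bar\rho\in C_c^\infty(\Omega)$ and $u^0=M\phi$ with $\phi\in C_c^\infty(\Omega)$. Then $e_*\le C(\varepsilon M+\varepsilon^2)$ for $M\le\sqrt\kappa$. Hence $M\le c\sqrt\kappa$ is allowed whenever $|\kappa_+-\kappa_-|\le\sqrt\kappa$.

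**Remark 2.2.** One would like to have the range $M\le c\sqrt\kappa$ for every fixed ratio $\kappa_+/\kappa_-$ and every density. We do not prove this. For a fixed ratio different from $1$ we obtain $M\le c\kappa^{1/6}$ when $\rho=\bar\rho$, and only $M\le c$ for general $\rho$.

We now outline the proof of Theorem 2.1. In the time variable $s=\sqrt\kappa\,t$, the problem is a wave equation with viscosity $\varepsilon$. For $\gamma=0$ every nonlinear term carries a factor $\varepsilon$, so it suffices to prove linear estimates that are uniform in $\varepsilon$. As in [9], normal derivatives are recovered from an ordinary differential equation in time; see also [12] for the role of elasticity in estimates uniform in the viscosity. An auxiliary unknown lets us do this with no loss of a power of $\varepsilon$.

For $\gamma\ne0$ there is in addition the interface force $-\gamma\,\partial_1\eta\times\partial_2\eta$, a null form in the sense of Klainerman–Machedon [10]. We estimate it by the Cauchy–Schwarz method of [1, 10]. The main new ingredient is a bound for the waves of the slab at horizontal frequencies $|\xi|\gtrsim|\gamma|$. It rests on a sign property of the Dirichlet-to-Neumann symbol at complex frequencies. For the remaining frequencies we use the nonlinear energy inequality in place of dispersion. The use of fast dispersion to produce large global solutions is familiar from rotating fluids [2].

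Section 3 rewrites the problem, and Section 4 estimates the nonlinear terms. Sections 5, 6 and 7 prove the three theorems. Standard tools are listed in Appendix A.

## 3. Inhomogeneous forms

Let $\rho=\bar\rho$ and $s=t/\varepsilon$. A prime on a function of time denotes $\partial_s$, so that $\eta'=\varepsilon u$. Divide (2.1) by $\kappa$ and use
$$\operatorname{cof}(\mathbb I+X)=\mathbb I+(\operatorname{tr}X)\mathbb I-X^\top+\operatorname{cof}X.$$
The matrix $\operatorname{cof}\nabla\eta$ is divergence free in each layer, and its third column is $\partial_1\eta\times\partial_2\eta$. Therefore
$$
\bar\rho\eta''+A\eta+\varepsilon B\eta'=\mathcal F(\eta):=\operatorname{div}G(\eta)-\gamma Q(\eta,\eta)\delta_\Sigma ,\tag{3.1}
$$
where
$$
\begin{aligned}
&A_0w=-\operatorname{div}\big(k(\nabla w+\nabla w^\top-\operatorname{div}w\,\mathbb I)\big),\qquad Aw=A_0w-\varepsilon^2\nabla(\bar\rho P'(\bar\rho)\operatorname{div}w),\\
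&Bw=-\operatorname{div}\mathcal V(\nabla w),\qquad G(\eta)=\varepsilon\mathcal M(\nabla\eta)\nabla\eta'+\varepsilon^2\mathcal N(\nabla\eta),\\
&Q(w,\tilde w)=\tfrac12(\partial_1w\times\partial_2\tilde w+\partial_1\tilde w\times\partial_2w)|_\Sigma .
\end{aligned}
$$
Here $\mathcal M(X)Y=\mathcal V(Y(\mathbb I+X)^{-1})\operatorname{cof}(\mathbb I+X)-\mathcal V(Y)$, so $\mathcal M(0)=0$. The function $\mathcal N$ is the $C^4$ remainder of the pressure term, and it vanishes to second order at $0$.

**Lemma 3.1.** *The operators $A_0,A,B:V\to V'$ are symmetric, bounded and coercive, uniformly in $\kappa$ and $\gamma$.*

*Proof.* For $w\in V$, integration by parts gives $\langle Bw,w\rangle\ge(\min\mu)\|\nabla w\|_0^2$ and
$$
\langle A_0w,\varphi\rangle=\int_\Omega k\nabla w:\nabla\varphi+\gamma\int_\Sigma(\varphi_3\operatorname{div}_{\rm h}w_{\rm h}+w_3\operatorname{div}_{\rm h}\varphi_{\rm h}).
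$$
Take the horizontal Fourier transform and put $r=|\xi|$. The last integral is given by a Hermitian matrix with eigenvalues $0,\pm r$. In an orthonormal eigenbasis, $A_0$ therefore splits into the three scalar forms
$$
\mathfrak a_{r,\sigma}(w)=\int_{h_-}^{h_+}k(|\partial_3w|^2+r^2|w|^2)\,dy_3+\sigma\gamma r|w(0)|^2,\qquad\sigma\in\{0,\pm1\},\tag{3.2}
$$
on $H_0^1(h_-,h_+)$. In each layer, $r|w(0)|^2\le\int(|\partial_3w|^2+r^2|w|^2)$. Since the two values of $k$ add up to $1$, the form (3.2) is at least $1-|\gamma|$ times its first term. Finally, $A-A_0$ is nonnegative. ∎

## 4. Preliminaries

Let $\mathsf e(s)=e^{c_0\varepsilon s}$. On a given interval of the time $s$, write
$$
\{f\}_m=\sup_s\mathsf e\|f\|_m,\qquad[f]_m=\Big(\int\mathsf e^2\|f\|_m^2\,ds\Big)^{1/2}.
$$
Define $[\,\cdot\,]_{m,*}$ and $[\,\cdot\,]_{m,\Sigma}$ in the same way from $\|\cdot\|_{m,*}$ and $|\cdot|_m$. Put
$$
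N_m(w)=\{(w',\nabla w)\}_m+\varepsilon^{1/2}[(\nabla w,\nabla w')]_m .
$$
Then
$$
X_0\simeq N_2(\eta),\qquad X_1\simeq X_0+N_1(\eta')+\{\partial_3^2\eta\}_1+\varepsilon^{1/2}[(\partial_3^2\eta,\partial_3^2\eta')]_1 .
$$
For $0<\ell\le1$ we also use the norm $\|\eta\|_{\mathcal X}=\ell^{-1}X_0+\ell X_1$, which dominates $(X_0X_1)^{1/2}$.

### 4.1. The nonlinear terms in the layers

Let $Y$ be the space defined in Appendix A. By (A.1),
$$
\sup_s\mathsf e\|\nabla\eta\|_Y+\varepsilon^{1/2}\|\mathsf e(\nabla\eta,\nabla\eta')\|_{L^2_sY}\lesssim(X_0X_1)^{1/2}.\tag{4.1}
$$

**Lemma 4.1.** *If $X_0X_1$ is small, then*
$$
[G]_2\lesssim\varepsilon^{1/2}(X_0X_1)^{1/2}X_0,\qquad[(G',\operatorname{div}_\Omega G)]_1\lesssim\varepsilon^{1/2}(X_0X_1)^{1/2}X_1.\tag{4.2}
$$
*If $\|\eta\|_{\mathcal X}$ and $\|\tilde\eta\|_{\mathcal X}$ are small, then $G^{\rm d}=G(\eta)-G(\tilde\eta)$ satisfies, uniformly in $\ell$,*
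$$
\ell^{-1}[G^{\rm d}]_2+\ell[(\partial_sG^{\rm d},\operatorname{div}_\Omega G^{\rm d})]_1\lesssim\varepsilon^{1/2}(\|\eta\|_{\mathcal X}+\|\tilde\eta\|_{\mathcal X})\|\eta-\tilde\eta\|_{\mathcal X}.\tag{4.3}
$$

*Proof.* Let $\partial$ be $\partial_s$ or $\partial_3$. By (A.2) and (A.3),
$$
\begin{aligned}
\|G\|_2&\lesssim\varepsilon\|\nabla\eta\|_Y\|(\nabla\eta,\nabla\eta')\|_2+\varepsilon\|\nabla\eta'\|_Y\|\nabla\eta\|_2,\\
\|\partial G\|_1&\lesssim\varepsilon\|\nabla\eta\|_Y\|\partial(\nabla\eta,\nabla\eta')\|_1+\varepsilon\|\nabla\eta'\|_Y\|\partial\nabla\eta\|_1 .
\end{aligned}
$$
In each line, take $\|\nabla\eta\|_Y$ in $L^\infty_s$ in the first product and $\|\nabla\eta'\|_Y$ in $L^2_s$ in the second. Then (4.1) gives (4.2).

For (4.3), write the difference of each coefficient as $\Psi(\nabla\eta,\nabla\tilde\eta)\nabla(\eta-\tilde\eta)$ with $\Psi\in C^2$, and distribute the norms in the same way. Every term has at least two factors, and exactly one of them is a difference. One factor is measured in $\|\cdot\|_2$ or $\|\cdot\|_1$ and carries the weight $\ell^{-1}$ or $\ell$. The others are measured in $Y$ and are bounded by (4.1). ∎

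### 4.2. The nonlinear term on the interface

By (A.4) and (A.5) we have the elementary bound
$$
|Q(w,\tilde w)|_{m-1/2}\lesssim\|\nabla w\|_2\|\nabla\tilde w\|_m,\qquad m=1,2.\tag{4.4}
$$
We need a better bound after integration in time.

For $w\in H_0^1(h_-,h_+)$, let $\|w\|_{(r)}^2=\int(|\partial_3w|^2+r^2|w|^2)$, and let $\|\cdot\|_{(r),*}$ be the dual norm. Then
$$
\|w\|_{L^2}\lesssim\langle r\rangle^{-1}\|w\|_{(r)},\qquad|w(0)|^2\lesssim\langle r\rangle^{-1}\|w\|_{(r)}^2.\tag{4.5}
$$
For $\tau\in\mathbb R$, let $\mathsf L$ be the operator associated with the form $\mathfrak a_{r,\sigma}(w)-\tau^2\int\bar\rho|w|^2$. For $0<\nu\le2$, define
$$
W_\nu(\tau,r)=\max_\sigma\ \sup_{w\neq0}\ \frac{|w(0)|^2}{\nu\tau^2\|w\|_{(r)}^2+\nu^{-1}\|\mathsf Lw\|_{(r),*}^2}.
$$

**Lemma 4.2.** *There is $C_*\ge1$ such that, with $R:=C_*|\gamma|$, the following bounds hold uniformly in $\nu$.*

1. *For every $r\ge0$, $\ \int_{\mathbb R}W_\nu(\tau,r)\,d\tau\lesssim\langle r\rangle^{-1}$.*
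2. *For every $\tau$, every positive $r_0\ge R$ and every interval $\mathcal I\subset[r_0,3r_0]$, $\ \int_{\mathcal I}rW_\nu(\tau,r)\,dr\lesssim1+|\mathcal I|$.*

*Proof.* It suffices to treat each $\sigma$ separately.

(1) Let $w_n$ be orthonormal eigenfunctions of $\mathfrak a_{r,\sigma}$ in $L^2(\bar\rho\,dy_3)$, with eigenvalues $\omega_n^2>0$. Expanding $w$ and using the Cauchy–Schwarz inequality, we get
$$
W_\nu\lesssim\sum_n\frac{|w_n(0)|^2}{\omega_n^2}\cdot\frac1{\nu\tau^2+\nu^{-1}(1-\tau^2/\omega_n^2)^2}.
$$
The integral in $\tau$ of the last factor equals $\pi$. Moreover,
$$\sum_n|w_n(0)|^2\omega_n^{-2}=\sup_w\frac{|w(0)|^2}{\mathfrak a_{r,\sigma}(w)}\lesssim\langle r\rangle^{-1}.$$

(2) *Step 1: two easy cases.* Put $\Lambda=\langle r_0\rangle$. If $|\tau|\le c\Lambda$ with $c$ small, then $\mathsf L$ is coercive. In that case (4.5) gives $W_\nu\lesssim\nu/\Lambda$, and the integral is $O(|\mathcal I|)$.

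Assume now $|\tau|>c\Lambda$, and put
$$\theta=\nu\tau^2\Lambda/r_0 .$$
If $\theta\ge r_0$, then (4.5) gives $W_\nu\lesssim(\Lambda\nu\tau^2)^{-1}\le r_0^{-2}$, and the integral is $O(1)$. It remains to consider $\theta<r_0$.

*Step 2: a sign property.* Let $z$ be complex, with $x:=\operatorname{Re}z>0$ and $\operatorname{Im}z>0$. In each layer define $q=a+ib$ by $q^2=z^2-\bar\rho\tau^2/k$ and $a>0$. Let $v$ solve $\partial_3^2v=q^2v$ in each layer, with $v(0)=1$ and $v(h_\pm)=0$. For all $w\in H_0^1(h_-,h_+)$,
$$
\int\big(k(\partial_3w\,\partial_3v+z^2wv)-\tau^2\bar\rho wv\big)+\sigma\gamma z\,w(0)=D(z)w(0),\tag{4.6}
$$
where
$$D(z)=\sum_\pm k_\pm q_\pm\coth(q_\pm|h_\pm|)+\sigma\gamma z$$
is holomorphic in the open first quadrant. Taking $w=\bar v$ gives
$$
\operatorname{Im}D(z)=\operatorname{Im}z\,\Big(2x\int k|v|^2+\sigma\gamma\Big).
$$

We bound the integral from below. First, $a\le x$, because
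$$2a^2=|q^2|+\operatorname{Re}q^2\le|z|^2+\operatorname{Re}z^2=2x^2.$$
Next, in a layer of depth $h$,
$$
\int|v|^2=\frac{\sinh(2ah)/(4a)-\sin(2bh)/(4b)}{\sinh^2(ah)+\sin^2(bh)} .
$$
Hence $2a\int|v|^2\ge\tanh(ah)-ah/\cosh^2(ah)$, and this is at least $1-\vartheta$ for $a\ge a_0$ with $a_0$ large. On the strip $0\le a\le a_0$ the quotient has a positive lower bound $c'$. Indeed, it is continuous with values in $(0,\infty]$, and its lower limit as $|b|\to\infty$ is at least $h/(2\cosh^2(a_0h))$. Consequently,
$$
2x\int k|v|^2\ge\min\{2c'x,\,1-\vartheta\}.
$$
Choose $C_*\ge2/c'$, and recall that $|\gamma|\le1-2\vartheta\le(1-\vartheta)^2$. For $x\ge R/2$ it follows that $|\gamma|\le(1-\vartheta)\,2x\int k|v|^2$. Therefore
$$
\operatorname{Im}D(z)\gtrsim x\operatorname{Im}z\,\|v\|_{L^2}^2,\qquad\|v\|_{L^2}^2\gtrsim\langle x\rangle^{-1}\qquad(x\ge R/2).\tag{4.7}
$$

*Step 3: a positive harmonic function.* By (4.7), the function $\Phi=-\operatorname{Im}(1/D)=\operatorname{Im}D/|D|^2$ is positive and harmonic on the rectangle
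$$r_0/2\le x\le4r_0,\qquad\theta\le\operatorname{Im}z\le\theta+2r_0.$$
Let $z_0=2r_0+i(\theta+r_0)$. By scaling, the Poisson kernel of the rectangle at $z_0$ is at least $c/r_0$ on the segment $[r_0,3r_0]+i\theta$. Hence
$$
\int_{r_0}^{3r_0}\Phi(r+i\theta)\,dr\lesssim r_0\Phi(z_0)\le\frac{r_0}{\operatorname{Im}D(z_0)}\lesssim\frac\Lambda{r_0}.\tag{4.8}
$$

*Step 4: comparison.* Let $z=r+i\theta$ with $r\in[r_0,3r_0]$. By (4.6),
$$
D(z)w(0)=\langle\mathsf Lw,v\rangle+(z^2-r^2)\int kwv+i\sigma\gamma\theta\,w(0),
$$
where the pairing is bilinear. We have $\langle r\rangle+|q|\lesssim|\tau|$ and $\partial_3^2v=q^2v$, so interpolation in each layer gives $\|v\|_{(r)}\lesssim|\tau|\|v\|_{L^2}$. We also have
$$|z^2-r^2|\lesssim r_0\theta,\qquad|\gamma|\lesssim r_0/\Lambda,\qquad\Lambda^{-1/2}\lesssim\|v\|_{L^2}.$$
Using (4.5) and $\theta r_0/\Lambda=\nu\tau^2$, we obtain
$$
|D(z)||w(0)|\lesssim\|v\|_{L^2}\big(|\tau|\|\mathsf Lw\|_{(r),*}+\nu\tau^2\|w\|_{(r)}\big).
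$$
Together with (4.7), this shows that
$$
W_\nu(\tau,r)\lesssim\frac{\nu\tau^2\|v\|_{L^2}^2}{|D(z)|^2}=\frac{\theta r_0\|v\|_{L^2}^2}{\Lambda|D(z)|^2}\lesssim\frac{\Phi(r+i\theta)}\Lambda .
$$
Now (4.8) completes the proof. ∎

Let $w^\flat$ be the part of $w$ with horizontal frequencies $|\xi|\le R$. Split $Q=Q^\flat+Q^\sharp$, where $Q^\flat(w,\tilde w)=Q(w^\flat,\tilde w^\flat)$. For $w\in H^1(\mathbb R;V)$, put $Lw=\bar\rho w''+A_0w$ and
$$
\|w\|_{m;\nu}^2=\int_{\mathbb R}\big(\nu\|\nabla w'\|_m^2+\nu^{-1}\|Lw\|_{m,*}^2\big)\,ds .
$$

**Proposition 4.1.** *For $m=1,2$ and $0<\nu,\tilde\nu\le2$,*
$$
\|Q^\sharp(w,\tilde w)\|_{L^2(\mathbb R;H^{m-1/2}(\Sigma))}\lesssim\|w\|_{2;\nu}\|\tilde w\|_{m;\tilde\nu}.
$$

*Proof.* Take the Fourier transform in $(s,y_{\rm h})$. By (3.2), the definition of $W_\nu$ and Plancherel's theorem,
$$
|\hat w(\tau,\xi,0)|\le\langle|\xi|\rangle^{-2}W_\nu(\tau,|\xi|)^{1/2}f(\tau,\xi),\qquad\|f\|_{L^2}\lesssim\|w\|_{2;\nu}.
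$$
The same holds for $\tilde w$, with $m$ in place of $2$.

The symbol of $Q$ at input frequencies $\xi_1,\xi_2$ is bounded by $|\xi_1\wedge\xi_2|$. Split the convolution according to which input frequency is larger, and label the inputs so that $r_1=|\xi_1|\le r_2=|\xi_2|$. Then $r_2>R$ in $Q^\sharp$. In both cases, the Sobolev weights contribute at most $C\langle r_2\rangle^{-1/2}\langle r_1\rangle^{-2}$. By the Cauchy–Schwarz inequality, it suffices to bound, uniformly in $\tau$ and $\xi\ne0$,
$$
\iint_{r_2\ge\max\{r_1,R\}}\frac{|\xi_1\wedge\xi_2|^2}{\langle r_2\rangle\langle r_1\rangle^4}\,W_{\nu_1}(\tau_1,r_1)W_{\nu_2}(\tau-\tau_1,r_2)\,d\xi_1\,d\tau_1 ,
$$
where $\xi_2=\xi-\xi_1$ and $\{\nu_1,\nu_2\}=\{\nu,\tilde\nu\}$.

The map $\xi_1\mapsto(r_1,r_2)$ is two-to-one, with Jacobian $|\xi_1\wedge\xi_2|/(r_1r_2)$. For fixed $r_1$, the variable $r_2$ ranges over an interval $\mathcal I$ of length at most $2r_1$, whose left endpoint $r_0$ is at least $\max\{r_1,R\}$. In particular $\mathcal I\subset[r_0,3r_0]$. Since $|\xi_1\wedge\xi_2|\le r_1r_2$, the integral is at most
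$$
2\int_0^\infty\frac{r_1^2}{\langle r_1\rangle^4}\int_{\mathbb R}W_{\nu_1}(\tau_1,r_1)\int_{\mathcal I}r_2W_{\nu_2}(\tau-\tau_1,r_2)\,dr_2\,d\tau_1\,dr_1 .
$$
By Lemma 4.2, this is at most $C\int_0^\infty r_1^2\langle r_1\rangle^{-4}dr_1<\infty$. ∎

## 5. Proof of Theorem 2.1

### 5.1. Basic energy estimates

We first study the linear equation
$$
\bar\rho w''+Aw+\varepsilon Bw'=\mathcal F .\tag{5.1}
$$
Its solvability is recalled in Appendix A. All its operators commute with horizontal Fourier multipliers.

**Lemma 5.1.** *If $c_0$ is small, then*
$$N_m(w)\lesssim\|(w',\nabla w)(0)\|_m+\varepsilon^{-1/2}[\mathcal F]_{m,*}.$$
*For $m=0$, this also holds with $A_0$ in place of $A$, and with any density that is bounded above and away from zero.*

*Proof.* It suffices to take $m=0$. Test (5.1) with $w'+c\varepsilon w$, where $c$ is small. The functional
$$
H=\tfrac12(\bar\rho w',w')+\tfrac12\langle Aw,w\rangle+c\varepsilon(\bar\rho w',w)+\tfrac12c\varepsilon^2\langle Bw,w\rangle
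$$
is equivalent to $\|(w',\nabla w)\|_0^2$. By Lemma 3.1 and Poincaré's inequality,
$$
H'+c'\varepsilon\big(H+\|(\nabla w,\nabla w')\|_0^2\big)\le\langle\mathcal F,w'+c\varepsilon w\rangle .\tag{5.2}
$$
Apply Young's inequality, multiply by $\mathsf e^2$ and integrate. ∎

**Lemma 5.2.** *Let $\mathcal F=\operatorname{div}G+g\delta_\Sigma$. Suppose that $w'(0)\in V$ and that (5.1) holds at $s=0$ with $w''(0)\in L^2$. Then*
$$
X_1(w)\lesssim\mathcal R:=\mathcal E_1(0)+X_0(w)+\varepsilon^{-1/2}\big([\mathcal F']_{1,*}+[\operatorname{div}_\Omega G]_1\big).
$$
*If $\mathcal R<\infty$, the functions in $\mathcal E_1$ are continuous in time.*

*Proof.* Solve the differentiated equation with data $(w'(0),w''(0))$ and integrate in time. By uniqueness, the result is $w$. Lemma 5.1 then gives $N_1(w')\lesssim\mathcal R$. In the rest of the proof, all inner products include the weight $\langle D_{\rm h}\rangle$ on both factors.

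Define $p$ by $p+\varepsilon p'=w''$ and $p(0)=0$. Young's inequality for convolutions gives
$$
\{p\}_1+\varepsilon\{\nabla p\}_1+\varepsilon^{1/2}[(\nabla p,\varepsilon\nabla p')]_1\lesssim\mathcal R .\tag{5.3}
$$
Test the differentiated equation with $\varepsilon p'=w''-p$. Since $w'''=p'+\varepsilon p''$, we find
$$
\varepsilon(\bar\rho p',p')+\frac{d}{ds}\Big(\frac{\varepsilon^2}2(\bar\rho p',p')+\varepsilon\langle Aw',p\rangle\Big)=\varepsilon\langle Aw'',p\rangle+\langle\mathcal F'-\varepsilon Bw'',\varepsilon p'\rangle .
$$
Multiply by $\mathsf e^2$ and integrate. Every term except the first is $O(\mathcal R^2)$, by (5.3) and the bound for $N_1(w')$. Thus
$$
\varepsilon^{1/2}[p']_1\lesssim\mathcal R.\tag{5.4}
$$

In each layer, the $i$-th component of (5.1) reads
$$
\alpha_i\partial_3^2w_i+\varepsilon\mu_i\partial_3^2w_i'=\bar\rho(p_i+\varepsilon p_i')+K_1+K_2 .
$$
The coefficients are
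$$\alpha_1=\alpha_2=k,\quad\alpha_3=k+\varepsilon^2\bar\rho P'(\bar\rho),\quad\mu_1=\mu_2=\mu,\quad\mu_3=4\mu/3+\varsigma.$$
The term $K_1$ is a linear combination of the entries of $\nabla_{\rm h}\nabla w$. The term $K_2$ is a linear combination of the entries of $\varepsilon\nabla_{\rm h}\nabla w'$ and $\operatorname{div}_\Omega G$. The function $\chi=\partial_3^2w_i-(\bar\rho p_i+K_1)/\alpha_i$ solves
$$
\alpha_i\chi+\varepsilon\mu_i\chi'=K:=K_2+\varepsilon\bar\rho p_i'-\varepsilon\mu_i(\bar\rho p_i'+K_1')/\alpha_i .
$$
By (5.4), $[K]_1\lesssim\varepsilon^{1/2}\mathcal R$. Solving this ordinary differential equation gives the continuity of $\chi$ and
$$
\{\chi\}_1+\varepsilon^{-1/2}[\chi]_1+\varepsilon^{1/2}[\chi']_1\lesssim\|\chi(0)\|_1+\varepsilon^{-1/2}[K]_1\lesssim\mathcal R .
$$
Finally, the required bounds for $\bar\rho p_i+K_1$ follow from (5.3), (5.4) and the definition of $X_0$. ∎

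**Lemma 5.3.** *Let $w$ solve (5.1) on a bounded interval. Then $\mathsf ew$ has an extension $\tilde w$ to $\mathbb R$ such that, for $\varepsilon\le\nu\le2$,*
$$
\|\tilde w\|_{m;\nu}^2\lesssim\frac\nu\varepsilon N_m(w)^2+\frac1\nu[\mathcal F]_{m,*}^2 .
$$

*Proof.* On the interval we have
$$
L(\mathsf ew)=\mathsf e\big(\mathcal F-\varepsilon Bw'-(A-A_0)w+2c_0\varepsilon\bar\rho w'+c_0^2\varepsilon^2\bar\rho w\big).
$$
To the right of the interval, continue by the solution of $L\tilde w+\varepsilon B\tilde w'=0$ with matching Cauchy data. To the left, do the same with $L\tilde w-\varepsilon B\tilde w'=0$. Apply Lemma 5.1 to both pieces, reversing time on the left. This gives
$$
\int_{\mathbb R}\|\nabla\tilde w'\|_m^2\lesssim\varepsilon^{-1}N_m(w)^2,\qquad\int_{\mathbb R}\|L\tilde w\|_{m,*}^2\lesssim\varepsilon N_m(w)^2+[\mathcal F]_{m,*}^2 ,
$$
and the claim follows because $\varepsilon/\nu\le\nu/\varepsilon$. ∎

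### 5.2. Stability estimates

We may assume $e_0>0$. Put
$$
\Gamma=|\gamma|\varepsilon^{-1/2},\qquad\beta=\gamma^4e_0^2/\varepsilon,\qquad\text{so that}\quad Z^2=e_0(e_0+\beta).
$$
For $c_*\le1$, condition (2.2) implies
$$
e_0^2\le c_*,\qquad\Gamma Z\le c_*,\qquad\beta\le(\Gamma Z)^2\le c_*^2,\qquad Z(e_1+\beta)\lesssim c_* .\tag{5.5}
$$
For a strong solution on a bounded interval, define
$$
S_0=\Gamma[Q^\sharp(\eta,\eta)]_{3/2,\Sigma},\qquad S_1=\Gamma[Q^\sharp(\eta,\eta')]_{1/2,\Sigma}.
$$
These quantities are finite by (4.4).

**Proposition 5.1.** *For every sufficiently small $c_2>0$ there is $c_*>0$ with the following property. If (2.2) holds and a strong solution satisfies $X_0X_1\le c_2$ and $S_0\le Z$, then it satisfies (2.3), $X_0X_1\le c_2/2$ and $S_0\le Z/2$.*

*Proof.* *Step 1: the nonlinear energy inequality.* We apply (5.2) to $\eta$. The interface term contributes
$$
\int_\Omega k\operatorname{cof}\nabla\eta:\nabla(\eta'+c\varepsilon\eta)=\Big(\frac d{ds}+3c\varepsilon\Big)\int_\Omega k\det\nabla\eta .
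$$
By (4.1), $\|\nabla\eta\|_{L^\infty}\lesssim\sqrt{c_2}$. Therefore
$$
\Big|\int k\det\nabla\eta\Big|\lesssim\sqrt{c_2}\,\|\nabla\eta\|_0^2,\qquad\|G\|_0\lesssim\sqrt{c_2}\,\varepsilon\|(\nabla\eta,\nabla\eta')\|_0 .
$$
Replace $H$ by $H-\int k\det\nabla\eta$ and absorb the remaining terms. We obtain
$$
N_0(\eta)\lesssim e_0.\tag{5.6}
$$
Since $R\lesssim|\gamma|\le1$, Bernstein's inequality gives $|Q^\flat(w,\tilde w)|_{3/2}\lesssim R^3|w|_0|\tilde w|_0$. Hence, by (5.6),
$$
\Gamma[Q^\flat(\eta,\eta)]_{3/2,\Sigma}+\Gamma[Q^\flat(\eta,\eta')]_{1/2,\Sigma}\lesssim\Gamma|\gamma|^3\varepsilon^{-1/2}e_0^2=\beta .\tag{5.7}
$$

*Step 2: higher derivatives.* Write $\eta=\eta_<+\eta_>$, where $\eta_<$ has the frequencies $|\xi|\le2R$. By (5.6), $N_2(\eta_<)\lesssim e_0$. The term $Q^\flat$ does not occur in the equation for $\eta_>$. So Lemma 5.1, (A.4) and (4.2) give
$$N_2(\eta_>)\lesssim e_0+\sqrt{c_2}X_0+S_0.$$
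We also apply Lemma 5.2, with $\mathcal F'=\operatorname{div}G'-2\gamma Q(\eta,\eta')\delta_\Sigma$. After absorbing the terms with the factor $\sqrt{c_2}$, we have
$$
X_0\lesssim e_0+S_0,\qquad X_1\lesssim e_1+S_0+S_1+\beta .\tag{5.8}
$$

*Step 3: the interface term.* We apply Lemma 5.3 three times.

- For $\eta_>$ take $m=2$ and $\nu=\varepsilon$. The extension has norm $\lesssim e_0+S_0$.
- For $\eta_<$ take $m=2$ and $\nu=\varepsilon(1+\beta/e_0)=\varepsilon+\gamma^4e_0\le2$. Its forcing term has norm $\lesssim\varepsilon^{1/2}(e_0+\beta+S_0)$, by (4.2), (5.7) and (5.8). So the squared norm of the extension is at most a constant times
$$
e_0(e_0+\beta)+\frac{e_0}{e_0+\beta}(e_0+\beta+S_0)^2\lesssim Z^2+S_0^2 .
$$
- For $\eta'$ take $m=1$ and $\nu=\varepsilon$. The extension has norm $\lesssim e_1+S_0+S_1+\beta$.

Now use Proposition 4.1, bilinearity, the inequality $\mathsf e\le\mathsf e^2$ and the assumption $S_0\le Z$. We get
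$$
S_0\lesssim\Gamma Z^2,\qquad S_1\lesssim\Gamma Z\,(e_1+Z+S_1+\beta).
$$
By (5.5), $\Gamma Z\le c_*$, and also $Z\le e_0+\beta$. For small $c_*$ it follows that $S_0\le Z/2$ and $S_1\lesssim e_1+\beta$. Then (5.8) gives (2.3), and (5.5) gives $X_0X_1\lesssim c_*$. ∎

**Proposition 5.2.** *There is $c_1>0$ with the following property. Suppose the data are either as in Theorem 2.1 or the final values of a strong solution. If $\mathcal E_0\mathcal E_1<c_1$ for these data, then a strong solution exists for a short time and is locally unique.*

*Proof.* Take the starting time to be $0$. Choose $0<a_0\le a_1$ with $\mathcal E_j(0)\le a_j$ and $a_0a_1\le c_1$, and put $\ell=(a_0/a_1)^{1/2}$. On a short interval $[0,s_0]$, consider the functions $\bar\eta$ that have the regularity of a strong solution, have the given values of $\bar\eta(0)$ and $\bar\eta'(0)$, and satisfy $\|\bar\eta\|_{\mathcal X}\le C_2\sqrt{a_0a_1}$.

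For $C_2$ large and $s_0$ small, this complete metric space is not empty. In the first case it contains $\eta^0+s\varepsilon u^0$. In the second case it contains the reflection $3\eta(-s)-2\eta(-2s)$ of the earlier solution.

Map $\bar\eta$ to the solution of (5.1) with the given data and the forcing term $\mathcal F(\bar\eta)$. The value $\mathcal F(\bar\eta)(0)$ depends only on the data, so Lemma 5.2 applies. By Lemmas 4.1, 5.1 and 5.2 and by (4.4), the image has norm at most
$$
C\sqrt{a_0a_1}+\big(C+C_{\varepsilon,\ell}\sqrt{s_0}\big)\|\bar\eta\|_{\mathcal X}^2 .
$$
The Lipschitz constant of the map is at most $(C+C_{\varepsilon,\ell}\sqrt{s_0})C_2\sqrt{a_0a_1}$. So the map is a contraction if $c_1$ and $s_0$ are small. By continuity, any strong solution with these data lies in the same set when $s_0$ is small, which gives uniqueness. ∎

We can now prove Theorem 2.1. Fix $c_2<c_1$ so small that Proposition 5.1 applies and (4.1) gives $\|\nabla\eta\|_{L^\infty}\le1/10$. The quantities $X_0X_1$ and $S_0$ depend continuously on $T$. At $T=0$ they equal $e_0e_1\le c_*$ and $0$. By Proposition 5.1, the bounds (2.3) and $X_0X_1\le c_2/2$ hold as long as the solution exists.

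Suppose the maximal time were finite. By (4.2) and (4.4), the norms of $\mathcal F(\eta)$ in Lemmas 5.1 and 5.2 would be finite up to that time. These lemmas would extend the solution to the closed interval, and Proposition 5.2 would extend it further, a contradiction. Local uniqueness gives global uniqueness. ∎

## 6. Proof of Theorem 2.2

We use the relative energy method of Dafermos [3], comparing with a motion without forces. We return to the time variable $t$.

Choose a ball $B_{2d}$ with centre $y_0$ and closure in $\Omega_+$. Let $\phi(y)=-\frac12\chi(|y-y_0|)(y-y_0)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,d]$ and to $0$ on $[2d,\infty)$. For $0\le t\le1/M$, the map $\bar\zeta=y+Mt\phi$ is a diffeomorphism. Its Eulerian velocity $\bar v=M\phi\circ\bar\zeta^{-1}$ vanishes outside $B_{2d}$ and satisfies
$$\bar v_t+\bar v\cdot\nabla\bar v=0,\qquad|\nabla\bar v|\lesssim M.$$

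Suppose that a solution as in the statement exists. Put $w=u-\bar v(\zeta)$ and
$$\Pi(J)=\int_1^J(\bar P-P(\bar\rho/j))\,dj\ge0,$$
and define
$$
\mathcal H=\int_\Omega\Big(\frac{\bar\rho}2|w|^2+\frac{\kappa k}2|\nabla\eta|^2+\Pi(J)\Big)-\kappa\gamma\int_{\Omega_+}(J-1-\operatorname{div}\eta).
$$
We have $|J-1-\operatorname{div}\eta|\lesssim|\nabla\eta|^2$. For $|\nabla\eta|\le1$ this follows by expansion, and otherwise from $|J-1|\le1/2$. Hence $\mathcal H\gtrsim\|w\|_0^2+\kappa\|\nabla\eta\|_0^2$ if $\gamma_0$ is small.

Test (2.1) with $w\in V$, and put $E=\nabla u\,F^{-1}$. Since $\partial_t(\bar v(\zeta))=\nabla\bar v(\zeta)w$, the Piola identity gives
$$
\frac{d\mathcal H}{dt}+\int J\,\mathcal V(E):E=\int\big(\mathbb TF^\top-\bar\rho\,w\otimes w\big):\nabla\bar v(\zeta).
$$
The integrand on the right vanishes outside $\zeta^{-1}(B_{2d})$. This set has measure at most $2|B_{2d}|$, because $\zeta$ is injective and $J\ge1/2$. Moreover,
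$$|\mathbb TF^\top|\lesssim\kappa(1+|\nabla\eta|^2)+|\mathcal V(E)|,\qquad|\mathcal V(E)|^2\lesssim\mathcal V(E):E.$$
Young's inequality therefore gives
$$d\mathcal H/dt\lesssim M\mathcal H+M\kappa+M^2.$$
As $\mathcal H(0)=0$, we get $\mathcal H\lesssim\kappa+M$ on $[0,1/M]$.

Next, $|\partial_t(\zeta-\bar\zeta)|\le|w|+CM|\zeta-\bar\zeta|$. Taking $C_1\ge1$, we conclude that
$$
\|(\zeta-\bar\zeta)(1/M)\|_0\lesssim M^{-1}\sqrt{\kappa+M}\lesssim C_1^{-1/2}.
$$
At time $1/M$, the map $\bar\zeta$ sends $B_d$ onto $B_{d/2}$. If $C_1$ is large, Chebyshev's inequality shows that $\zeta$ sends a set of measure at least $0.9|B_d|$ into $B_{0.6d}$. The image has measure at least $0.45|B_d|$, whereas $|B_{0.6d}|=0.216|B_d|$. This is a contradiction. ∎

## 7. Proof of Theorem 2.3

Horizontal derivatives no longer commute with the equation, so we use two time derivatives instead. In this section constants may depend on $\rho$ as in the theorem, and $H^j$ means $H^j(\Omega)$. In the variable $s$, the problem is
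$$
\rho\eta''+A_0\eta+\varepsilon B\eta'=\operatorname{div}(G_1+G_2),\tag{7.1}
$$
where
$$
G_1=-\gamma\mathbf 1_{\Omega_+}\operatorname{cof}\nabla\eta-\varepsilon^2(P(\rho/J)-\bar P)\operatorname{cof}F,\qquad G_2=\varepsilon\mathcal M(\nabla\eta)\nabla\eta'.
$$
On $[0,\infty)$ we use the norm
$$
\mathcal Y=\sup_s\|\eta\|_{H^3}+\varepsilon^{1/2}\|\mathsf e\eta'\|_{L^2H^3}+N_0(\eta')+N_0(\eta'').
$$

*Step 1: an elliptic estimate.* Let
$$\mathscr W=V\cap H^3,\qquad\mathscr H=\{f+g\delta_\Sigma:f\in H^1,\ g\in H^{3/2}(\Sigma)\}.$$
Then $\operatorname{div}:H^2\to\mathscr H$ is bounded.

We claim that $B$, and $A_0+zB$ for $\operatorname{Re}z\ge0$, are isomorphisms from $\mathscr W$ to $\mathscr H$. The Lax–Milgram lemma, applied after $\langle D_{\rm h}\rangle^2$, gives a unique solution with $\|\nabla w\|_2<\infty$. In each layer the coefficient of $\partial_3^2w_i$ is $-\mu_i$ or $-(k+z\mu_i)$, which is not zero. The equation therefore gives $\partial_3^2w$ and then $\partial_3^3w$, and the claim follows.

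Hence $\mathcal B=B^{-1}A_0$ is bounded on $\mathscr W$, with spectrum in the open right half-plane. It follows that $\|e^{-s\mathcal B}\|\le Ce^{-cs}$. This bound is uniform in $\gamma$, since $\mathcal B$ depends continuously on $\gamma$, which ranges over a compact set.

*Step 2: the linear estimate.* Regard $G_1,G_2$ as given, with $G=G_1+G_2$ and $G'$ taking at $s=0$ the values determined by the data. We solve the twice differentiated equation and integrate twice. By the definitions of $u^1$ and $u^2$, this solves (7.1). Lemma 5.1 gives
$$
N_0(\eta')+N_0(\eta'')\lesssim e_*+\varepsilon^{-1/2}[(G',G'')]_0 .
$$
Put $\mathcal F_1=\operatorname{div}G_1-\rho\eta''$ and $w=\eta-A_0^{-1}\mathcal F_1$. Then
$$
\varepsilon w'+\mathcal Bw=B^{-1}\operatorname{div}G_2-\varepsilon A_0^{-1}\mathcal F_1' .
$$
Multiplication by $\rho$ is bounded on $H^1$. So $N_0(\eta'')$ controls both $\sup\|\rho\eta''\|_{H^1}$ and $\varepsilon^{1/2}\|\mathsf e\rho\eta'''\|_{L^2H^1}$. Duhamel's formula and Step 1 now give
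$$
\mathcal Y\lesssim e_*+\sup_s\|G_1\|_{H^2}+\varepsilon^{1/2}\|\mathsf eG_1'\|_{L^2H^2}+\varepsilon^{-1/2}\big(\|\mathsf eG_2\|_{L^2H^2}+[(G',G'')]_0\big).\tag{7.2}
$$

*Step 3: the nonlinear terms.* Let $\mathcal Y$ be small. For every $h>0$,
$$\nabla\eta'(s)=h^{-1}\big(\nabla\eta(s+h)-\nabla\eta(s)\big)+O_{L^2}(h\mathcal Y).$$
The difference quotient is $O(h^{-1}\mathcal Y)$ in $H^2$. By (A.6),
$$\sup_s\|\nabla\eta'\|_{L^4}\lesssim\mathcal Y.$$
We also have $\|\mathsf e\nabla\eta'\|_{L^2L^\infty}\lesssim\varepsilon^{-1/2}\mathcal Y$. Since $H^2$ is an algebra,
$$
\|G_1\|_{H^2}\lesssim|\gamma|\mathcal Y^2+\varepsilon^2,\qquad\|G_1'\|_{H^2}\lesssim(|\gamma|\mathcal Y+\varepsilon^2)\|\eta'\|_{H^3},\qquad\|G_2\|_{H^2}\lesssim\varepsilon\mathcal Y\|\eta'\|_{H^3}.
$$
The chain rule gives
$$
\begin{aligned}
|G_1''|&\lesssim(|\gamma|\mathcal Y+\varepsilon^2)|\nabla\eta''|+(|\gamma|+\varepsilon^2)|\nabla\eta'|^2,\\
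|G_2'|+|G_2''|&\lesssim\varepsilon\mathcal Y\,|(\nabla\eta'',\nabla\eta''')|+\varepsilon|\nabla\eta'|\big(|\nabla\eta'|+|\nabla\eta''|+|\nabla\eta'|^2\big).
\end{aligned}
$$
In each product containing $\nabla\eta'$, put one factor $\nabla\eta'$ in $L^2L^\infty$ and the rest in $L^\infty L^2$. The right side of (7.2) is then at most
$$
C\Big(e_*+\varepsilon^2+\big(\varepsilon+(1+|\gamma|/\varepsilon)\mathcal Y\big)\mathcal Y\Big).
$$
Since $P\in C^4$, the same estimates apply to differences. On a ball of radius $\mathcal Y$, they give the Lipschitz constant $C(\varepsilon+(1+|\gamma|/\varepsilon)\mathcal Y)$.

*Step 4: conclusion.* Consider the ball $\mathcal Y\le C_3(e_*+\varepsilon^2)$ of functions with the prescribed values of $\eta,\eta',\eta''$ at $s=0$. For large $C_3$ it contains
$$\eta^0+\chi(s)\big(s\varepsilon u^0+s^2\varepsilon^2u^1/2\big),$$
where $\chi$ is a cutoff equal to $1$ near $0$. By Steps 2 and 3, the solution map is a contraction of this ball when $\varepsilon$ and $(1+|\gamma|/\varepsilon)e_*$ are small. Its fixed point is the required solution.

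The weighted bound for $\eta'$ shows that $\eta$ converges exponentially in $H^3$. As $\eta'$ and $\eta''$ tend to $0$ in $V$, the limit is a steady solution of (2.1). ∎

## Appendix A. Analysis tools

**Anisotropic inequalities.** Let $\|f\|_Y=\operatorname{ess\,sup}_{y_3}\|f(\cdot,y_3)\|_{W^{1,4}(\mathbb R^2)}$. Then
$$
\|f\|_{L^\infty}\lesssim\|f\|_Y,\qquad\|f\|_Y^2\lesssim\|f\|_2\big(\|f\|_1+\|\partial_3f\|_1\big),\tag{A.1}
$$
$$
\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y,\qquad\|fg\|_1\lesssim\|f\|_Y\|g\|_1,\qquad\|fg\|_2\lesssim\|f\|_Y\|g\|_2+\|f\|_2\|g\|_Y .\tag{A.2}
$$
If $\Psi$ is $C^2$ near $0$, $\Psi(0)=0$ and $\|f\|_Y$ is small, then
$$
\|\Psi(f)\|_Y\lesssim\|f\|_Y,\qquad\|\Psi(f)\|_2\lesssim\|f\|_2 .\tag{A.3}
$$
For (A.1), use $H^{3/2}(\mathbb R^2)\subset W^{1,4}\subset L^\infty$, and integrate $\big|\partial_3|f|_{3/2}^2\big|\le2|f|_2|\partial_3f|_1$ in each layer. The bounds (A.2) and (A.3) follow from the Leibniz and chain rules together with $H^1(\mathbb R^2)\subset L^4$.

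**Traces and products on $\Sigma$.** For $w\in V$,
$$
|w|_{m+1/2}\lesssim\|\nabla w\|_m,\qquad\|\operatorname{div}G+g\delta_\Sigma\|_{m,*}\lesssim\|G\|_m+|g|_{m-1/2}.\tag{A.4}
$$
For $0\le m\le3/2$,
$$
|fg|_m\lesssim|f|_{3/2}|g|_m .\tag{A.5}
$$

**Interpolation.** In each layer,
$$
(L^2,H^2)_{1/2,\infty}=B^1_{2,\infty}\subset H^{3/4}\subset L^4 .\tag{A.6}
$$

**Strongly damped wave equations** [4, Chapter XVIII]. Let $A,B:V\to V'$ be bounded, symmetric and coercive. Let $\varepsilon>0$, and let $\rho$ be bounded above and away from zero. Given $w(0)\in V$, $w'(0)\in L^2$ and $\mathcal F\in L^2(0,T;V')$, the equation $\rho w''+Aw+\varepsilon Bw'=\mathcal F$ has a unique solution $w\in H^1(0,T;V)$ with $w'\in C([0,T];L^2)$ and $\rho w''\in L^2(0,T;V')$. This solution satisfies the energy identity.

## References

[1] J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal. 3 (1993) 107–156.

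[2] J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Mathematical Geophysics, Oxford University Press, 2006.

[3] C.M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979) 167–179.

[4] R. Dautray, J.-L. Lions, Mathematical Analysis and Numerical Methods for Science and Technology, Vol. 5, Springer, 1992.

[5] S. Fu, W. Huang, F. Jiang, On temporal decay of compressible Hookean viscoelastic fluids with relatively large elasticity coefficient, arXiv:2411.14882.

[6] X. Hu, D. Wang, Global existence for the multi-dimensional compressible viscoelastic flows, J. Differential Equations 250 (2011) 1200–1231.

[7] F. Jiang, S. Jiang, Strong solutions of the equations for viscoelastic fluids in some classes of large data, J. Differential Equations 282 (2021) 148–183.

[8] F. Jiang, S. Jiang, Non-formation of singularities on the free-boundary of an incompressible viscoelastic fluid with relatively larger elasticity coefficient, preprint, 2024.

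[9] F. Jiang, Y. Zhao, Global solvability for the compressible Hookean viscoelastic fluids with a free boundary in some classes of large data, arXiv:2502.11683.

[10] S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993) 1221–1268.

[11] J. Qian, Z. Zhang, Global well-posedness for compressible viscoelastic fluids near equilibrium, Arch. Ration. Mech. Anal. 198 (2010) 835–868.

[12] D. Wang, F. Xie, Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition, arXiv:2106.08517.

[13] Y. Wang, Z. Xin, J. Yang, Y. Yuan, Global well-posedness of incompressible viscoelastic flows with large velocity oscillations, arXiv:2611.38907.

[14] L. Xu, P. Zhang, Z. Zhang, Global solvability of a free boundary three-dimensional incompressible viscoelastic fluid system with surface tension, Arch. Ration. Mech. Anal. 208 (2013) 753–803.
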